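\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,mathtools}
\usepackage[margin=1.04in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2(\cdot)}}
\newcommand{\Ap}{A^+_{p(\cdot)}}

\begin{document}
\title[The one-sided maximal operator]{The one-sided maximal operator on variable Lebesgue spaces: a characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all measurable exponents with $1<p_-\le p_+<\infty$ for which the one-sided Hardy--Littlewood maximal operator $M^+$ is bounded on $L^{p(\cdot)}(\R)$. The description is the convergence of one explicit integral. No continuity and no decay at infinity are assumed. It follows that $M^+$ is bounded on $L^{p(\cdot)}$ exactly when $M^-$ is bounded on $L^{p'(\cdot)}$, and exactly when the forward Steklov averages are uniformly bounded on $L^{p(\cdot)}$. As an application, we find all time-dependent exponents in this range for which the heat equation has maximal regularity.
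\end{abstract}

\keywords{One-sided maximal operator, variable Lebesgue spaces, Steklov averages, maximal regularity.}
\subjclass[2020]{42B25, 46E30, 35K05}

\maketitle

\section{Introduction}
For a measurable exponent $p(\cdot):\R\to[1,\infty)$, put
\[
 \rho_p(f)=\int_\R|f(x)|^{p(x)}\,dx,\qquad
 \norm fp=\inf\{\lambda>0:\rho_p(f/\lambda)\le1\},
\]
and let $L^{p(\cdot)}$ be the space with this norm. We always assume that the essential infimum and supremum of $p(\cdot)$ satisfy $1<p_-\le p_+<\infty$, and we write $p'=p/(p-1)$. The mean of $f$ over an interval $I$ is denoted by $\av f_I$. The one-sided maximal operators are
\[
 M^+f(x)=\sup_{h>0}\av{|f|}_{(x,x+h)},\qquad
 M^-f(x)=\sup_{h>0}\av{|f|}_{(x-h,x)}.
\]

This paper solves the problem of describing the exponents for which $M^+$ is bounded on $L^{p(\cdot)}$. The corresponding problem for weighted $L^p$ spaces was solved by Sawyer \cite{Sawyer}. For variable exponents, Edmunds, Kokilashvili and Meskhi \cite{EKM} showed that local log-H\"older continuity can be weakened to a one-sided inequality, which allows upward jumps. Further sufficient conditions are due to Nekvinda \cite{Nekvinda} and, very recently, to Vallejos \cite{Vallejos}, who goes beyond log-H\"older continuity. In these works the exponent is controlled at infinity by a decay assumption, and such an assumption is not necessary. There are also criteria for general function spaces \cite{LO,BGMOP}, but they are stated through other maximal operators rather than through the exponent.

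A necessary condition is the one-sided Muckenhoupt condition $\Ap$:
\[
 \sup_{x\in\R,\ h>0}\frac1h\,\norm{\chi_{(x-h,x)}}p\,\norm{\chi_{(x,x+h)}}{p'}<\infty .
\]
It is not sufficient. Indeed, \cite[Theorem~5.3.4]{DHHR} gives an exponent on $\R$ that satisfies the two-sided Muckenhoupt condition although the two-sided operator $M\le M^++M^-$ is unbounded. Either this exponent or its reflection is a counterexample.

Much more is known for $M$. Diening \cite{Diening} characterized its boundedness by averages over families of disjoint cubes, and deduced that boundedness passes from $L^{p(\cdot)}$ to $L^{p'(\cdot)}$. Other characterizations were found in \cite{Ainf,GOR}, and the duality theorem was extended to concave function spaces in \cite{Dual}. Most recently, Lerner \cite{Test} reduced the boundedness of $M$ to the convergence of one integral built from the exponent. All these conditions exclude jumps, so none of them describes the one-sided class. In particular, the following questions appear to have been open.

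\vskip 2mm
\noindent\textbf{Question 1.} \emph{If $M^+$ is bounded on $L^{p(\cdot)}$, must $M^-$ be bounded on $L^{p'(\cdot)}$?}

\vskip 2mm
\noindent\textbf{Question 2.} \emph{Let $S_hf(x)=\av f_{(x,x+h)}$. If the Steklov averages $S_h$, $h>0$, are uniformly bounded on $L^{p(\cdot)}$, must $M^+$ be bounded there?}

\vskip 2mm
We answer both by means of an integral test modeled on that of \cite{Test}. For $I=I_v(x)=(x,x+v)$, let
\[
 I^-=(x-2v,x-v),\qquad I^+=(x+2v,x+3v),
\]
and let $h_I=\av{1/p}_I^{-1}$ be the harmonic mean of the exponent on $I$. For $t>0$ put
\[
 F_I(t)=\max\Big\{\big\langle t^{\,p/h_I-1}\big\rangle_{I^-},\
                  \big\langle t^{\,p'/h_I'-1}\big\rangle_{I^+}\Big\}.
\]

\begin{theorem}\label{main}
Let $1<p_-\le p_+<\infty$. Then $M^+$ is bounded on $L^{p(\cdot)}(\R)$ if and only if there is $C>1$ such that
\begin{equation}\label{test}
 \int_\R\int_0^\infty\big|\{0<t<1/v:F_{I_v(x)}(t)>C\}\big|\,\frac{dv}v\,dx<\infty .
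\end{equation}
\end{theorem}

If $p(\cdot)$ is nondecreasing on $(x-2v,x+3v)$, then $F_I(t)\le1$ for $t\ge1$. If it is nonincreasing there, then $F_I(t)\le1$ for $t\le1$. Thus large levels $t$ detect a decrease of the exponent, and small levels detect an increase.

We will derive \eqref{test} from a hypothesis that is formally much weaker than boundedness of $M^+$. Together with a symmetry of $F_I$, this gives the next theorem.

\begin{theorem}\label{equiv}
For $1<p_-\le p_+<\infty$, the following are equivalent.
\begin{enumerate}
\item[(i)] $M^+$ is bounded on $L^{p(\cdot)}$.
\item[(ii)] $M^-$ is bounded on $L^{p'(\cdot)}$.
\item[(iii)] The operators $S_h$, $h>0$, are uniformly bounded on $L^{p(\cdot)}$.
\item[(iv)] There is $A\ge1$ such that $\lambda\norm{\chi_{\{S_hf>\lambda\}}}p\le A\norm fp$ for all $f\ge0$ and $h,\lambda>0$.
\end{enumerate}
\end{theorem}

The central idea comes from \cite{Test}. One measures the set of levels at which two power averages are large, bounds it by a packing estimate with a gain in the power of $t$, and in the converse direction works at a level chosen outside this set. Three ingredients of that proof are unavailable for $M^+$. The gain in the power rests on Diening's duality theorem, whose one-sided form is Question~1. We obtain the gain from a reverse H\"older inequality with an error term. Very short intervals contribute nothing at a fixed level in the two-sided case, whereas a jump is seen at every scale. We show that their contribution decays with the scale. Finally, sufficiency in \cite{Test} rests on the criterion of \cite{Ainf}. We estimate $M^+$ directly.

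Section~2 contains the auxiliary facts. Theorems~\ref{main} and~\ref{equiv} are proved in Section~3. In Section~4 we apply them to the heat equation and to exponents of finite variation.

\section{Preliminaries}
\subsection{Norms and a symmetry}
Write $a=1/p$, $a_I=\av a_I$ and $\beta=\max\{p_+,(p')_+\}$. The letter $q$ stands for either $p$ or $p'$, so that $1+1/\beta\le q\le\beta$. For $0<t<1$ we put $\ell(t)=\log(e/t)$. Constants implicit in $\lesssim$ depend only on $p(\cdot)$ and on the constants in the hypotheses.

We use two standard facts \cite[Lemma~3.2.5 and Corollary~3.2.14]{DHHR}. If $N=\norm fq$, then
\begin{equation}\label{modular}
 \min\{N^{q_-},N^{q_+}\}\le\rho_q(f)\le\max\{N^{q_-},N^{q_+}\},
\end{equation}
and for every measurable $g$,
\begin{equation}\label{conjugate}
 \tfrac12\norm g{q'}\le\sup_{\norm fq\le1}\int_\R|fg|\le2\norm g{q'}.
\end{equation}

The powers in $F_I$ can be written as
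\[
 p/h_I-1=p(a_I-a),\qquad p'/h_I'-1=p'(a-a_I).
\]
We also need a version of $F_I$ without gaps between the intervals. For $I=(x,x+v)$, put $U_I=(x-2v,x)$, $V_I=(x+v,x+3v)$ and
\[
 \Phi_I(t)=\max\Big\{\frac1v\int_{U_I}t^{\,p(a_I-a)},\ \frac1v\int_{V_I}t^{\,p'(a-a_I)}\Big\}.
\]
Clearly $F_I\le\Phi_I$. Both functions are continuous in $(x,v,t)$ by dominated convergence, so the sets defined through them below are measurable.

Let $\tilde p(x)=p'(-x)$. Replacing $p$ by $\tilde p$ and $I$ by $-I$ interchanges the two terms in $F_I$, and also the two terms in $\Phi_I$. Hence \eqref{test} holds for $p$ if and only if it holds for $\tilde p$. The same is true of the condition $\Ap$.

\subsection{A single interval}
\begin{lemma}\label{zero}
Let $z$ be a bounded real function with $\av z_I=0$. Then $\av{e^{qz}}_I\ge1/\beta$. If $\av{e^{qz}}_I\le B$, then $z\ge-2B$ on at least half of $I$.
\end{lemma}
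\begin{proof}
For the first claim, average the inequality $e^{qz}\ge e^{qz}/q\ge1/q+z$. For the second, the positive and negative parts of $z$ have equal means, and the positive part is at most $e^{qz}$. Apply Chebyshev's inequality to the negative part.
\end{proof}

The next lemma is the one-sided form of the endpoint estimate in \cite{Test}.

\begin{lemma}\label{endpoint}
If $\Ap$ holds, there is $K_0\ge2$ such that $\Phi_I(t)\le K_0$ for every $I$ and every $t$ between $1$ and $1/|I|$, inclusive. Moreover, for $|I|<1$,
\begin{equation}\label{expint}
 \int_{U_I}|I|^{-(a_I-a)^+}\le2K_0|I|,\qquad
 \int_{V_I}|I|^{-(a-a_I)^+}\le2K_0|I|.
\end{equation}
\end{lemma}
\begin{proof}
Let $v=|I|$. By Lemma~\ref{zero}, $\rho_p(v^{-a_I}\chi_I)=\av{v^{p(a-a_I)}}_I\ge1/\beta$. Hence $\norm{\chi_I}p\ge v^{a_I}/\beta$, and similarly $\norm{\chi_I}{p'}\ge v^{1-a_I}/\beta$. Using $\Ap$ with $h=2v$ at the two endpoints of $I$, we get
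\[
 \norm{v^{-a_I}\chi_{U_I}}p\lesssim1,\qquad \norm{v^{a_I-1}\chi_{V_I}}{p'}\lesssim1 .
\]
The modulars of these functions are the two terms of $\Phi_I(1/v)$, so $\Phi_I(1/v)\lesssim1$. Since $\Phi_I(1)=2$ and $\Phi_I$ is a convex function of $\log t$, the first assertion follows. For \eqref{expint}, take $t=1/v$ and use $t^{z^+}\le1+t^{qz}$, which holds for $t\ge1$ and real $z$.
\end{proof}

A small displacement of $I$ can change $F_I(t)$ by a large factor. We therefore always leave some freedom in the choice of $I$. For $J=(x,x+r)$, let
\[
 W(J)=\{(y,v):x+0.35r<y<x+0.4r,\ 0.23r<v<0.25r\}.
\]
With $c_0=0.05\log(25/23)$ we have
\begin{equation}\label{boxmeasure}
 \iint_{W(J)}\frac{dv}v\,dy=c_0|J| .
\end{equation}
If $(y,v)\in W(J)$ and $I=I_v(y)$, then $r/5<|I|<r/4$ and
\begin{equation}\label{box}
 I\subset J,\qquad (x-r/20,\,x+r/10)\subset I^-,\qquad (x+9r/10,\,x+r)\subset I^+ .
\end{equation}

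\subsection{A maximal operator adapted to the exponent}
For a locally integrable $f\ge0$, define
\[
 \mathcal N_qf(x)=\sup\Big\{s\ge0:\int_Js^{q(y)-1}\,dy\le\int_Jf
 \text{ for some bounded open interval }J\ni x\Big\}.
\]
On the line, the uncentered maximal operator with respect to any weight is bounded on the corresponding weighted $L^p$ spaces, $p>1$. The classical proof of this fact gives the following estimate, which needs no regularity of the exponent.

\begin{lemma}\label{universal}
We have $\rho_q(\mathcal N_qf)\le2^{\beta+1}\beta\,\rho_{q'}(f)$.
\end{lemma}
\begin{proof}
The open set $\{\mathcal N_qf>s\}$ is a union of open intervals $J$ with $\int_Js^{q-1}\le\int_Jf$. For each of them,
\[
 \int_Js^{q-1}\le2\int_{J\cap\{2f>s^{q-1}\}}f .
\]
A compact subset of the union is covered by finitely many such intervals, with no point in more than two. Therefore
\[
 \int_{\{\mathcal N_qf>s\}}s^{q-1}\le4\int_{\{2f>s^{q-1}\}}f .
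\]
Integration over $s>0$ gives $\int(\mathcal N_qf)^q/q\le2\int(2f)^{q'}$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{equiv}}
We prove that (iv) implies \eqref{test} and that \eqref{test} implies (i). The implications (i)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate, so this gives Theorem~\ref{main} and the equivalence of (i), (iii) and (iv). Condition (ii) says that $M^+$ is bounded on $L^{\tilde p(\cdot)}$. By Theorem~\ref{main} and the symmetry in Section~2.1, it too is equivalent to \eqref{test}.

\subsection{Necessity}
We start with a packing estimate that is not yet integrable at $t=0$.

\begin{lemma}\label{packing}
Suppose that \textup{(iv)} holds. Then $\Ap$ holds, and there is $K$ such that
\[
 |\{x:\Phi_{I_v(x)}(t)>K\}|\le20\,\ell(t)/t\qquad(0<t<1,\ v>0).
\]
\end{lemma}
\begin{proof}
If $f\ge0$, then $S_{2h}f\ge\frac12\av f_{(x,x+h)}$ on $(x-h,x)$. So (iv) and \eqref{conjugate} give $\Ap$. We will take $K\ge K_0$. By Lemma~\ref{endpoint} the set in question is then empty if $tv\ge1$.

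Let $tv<1$ and $N=\lceil1/(tv)\rceil$, so that $1\le Ntv\le2$. Consider $N$ intervals $I$ of length $v$ whose left endpoints are at least $5v$ apart. Assume that $\lambda<t^{a_I}\le2\lambda$ for all of them, with the same $\lambda$. We claim that, if $K$ is large in terms of $A$ and $p_\pm$, neither of the two terms in $\Phi_I(t)$ can exceed $K$ for all these intervals.

For the first term, take $f=t^a\sum_I\chi_I$. Then $\rho_p(f)=Ntv$, so $\norm fp\le2$. By Jensen's inequality, $S_{3v}f\ge t^{a_I}/3>\lambda/3$ on $U_I$. Hence (iv) gives $\norm{\sum_It^{a_I}\chi_{U_I}}p\le12A$, and
\[
 tv\sum_I\frac1v\int_{U_I}t^{\,p(a_I-a)}=\sum_I\int_{U_I}t^{\,pa_I}\le(12A)^\beta .
\]
Since $Ntv\ge1$, the first term is at most $(12A)^\beta$ for some $I$.

Suppose that the second term exceeds $K$ for every $I$. Put $s_I=t^{1-a_I}$. Then $\int_{V_I}s_I^{p'}>Ktv$, and we can choose $E_I\subset V_I$ with $\int_{E_I}s_I^{p'}=Ktv$. The function $f=\sum_Is_I^{p'-1}\chi_{E_I}$ has modular at most $2K$. Also $\int_{E_I}f=Kvt^{a_I}$, so $S_{3v}f>K\lambda/3$ on each $I$. By (iv),
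\[
 \Big\lVert\sum_It^{a_I}\chi_I\Big\rVert_{p(\cdot)}\le6A\,(2K)^{1/p_-}K^{-1}.
\]
By Lemma~\ref{zero}, the function on the left has modular at least $Ntv/\beta$, and hence norm at least $1/\beta$. This is impossible for large $K$, and the claim follows.

The numbers $t^{a_I}$ lie in $(t,1)$, which meets at most $2\ell(t)$ of the ranges $(2^{j},2^{j+1}]$. By the claim, each progression $z+5v\Z$ contains at most $4\ell(t)(N-1)\le4\ell(t)/(tv)$ points $x$ with $\Phi_{I_v(x)}(t)>K$. Integrate this count over $z\in[0,5v)$.
\end{proof}

Put
\[
 \mu_C(t,v)=|\{x:F_{I_v(x)}(t)>C\}| .
\]
The next lemma says that summing over all scales costs only a power of $\log(1/t)$. The reason is that, on short intervals, $\Ap$ makes the means of $a$ almost nonincreasing. A sharp fall of these means therefore remains visible at a much larger scale.

\begin{lemma}\label{scales}
Suppose that $\Ap$ holds. For every $C>1$ there is $C'\ge\max\{C,K_0\}$ such that
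\[
 \int_0^\infty\mu_{C'}(t,v)\,\frac{dv}v\lesssim\ell(t)^2\sup_{v>0}\mu_C(t,v)\qquad(0<t<1).
\]
\end{lemma}
\begin{proof}
Write $\ell=\ell(t)$. The scales $v\ge1/t$ contribute nothing, by Lemma~\ref{endpoint}. The range $e^{-6\beta\ell}\le v<1/t$ has logarithmic length at most $(6\beta+1)\ell$. It remains to treat $v<e^{-6\beta\ell}$. Fix such a $v$, and put
\[
 R=v^{-1/(2\ell)}\ge8,\qquad H=Rv\le v^{1/2}.
\]

Let $E$ and $J$ be intervals with $|E|=v\le|J|\le H$. If $E\subset U_J$, then \eqref{expint} and Jensen's inequality give $(a_J-a_E)\log(1/|J|)\le\log(2K_0R)$. Here $\log(1/|J|)\ge\frac12\log(1/v)=\ell\log R$. The case $E\subset V_J$ is similar. With $D_0=1+\log(2K_0)$, we conclude that
\begin{equation}\label{monotone}
 \begin{aligned}
 (a_J-a_E)\log(1/t)&\le D_0\quad\text{if }E\subset U_J,\\
 (a_E-a_J)\log(1/t)&\le D_0\quad\text{if }E\subset V_J.
 \end{aligned}
\end{equation}
Let $D=2D_0+C$, and define
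\[
 u(x)=a_{I_v(x)}\log(1/t),\qquad X=\{x:u(x)-u(x+3v)>D\}.
\]

Suppose that neither $x-3v$ nor $x$ belongs to $X$, and let $I=I_v(x)$. For $J=I_v(x-3v)$ we have $I^-\subset V_J$. Since $\beta\log(1/t)\le\log(1/v)$,
\[
 t^{\,p(a_I-a)}=t^{\,p(a_I-a_J)}\,t^{\,p(a_J-a)}\le e^{\beta D}v^{-(a-a_J)^+}.
\]
For $J=I_v(x+3v)$ we have $I^+\subset U_J$, and in the same way $t^{\,p'(a-a_I)}\le e^{\beta D}v^{-(a_J-a)^+}$. By \eqref{expint}, $F_I(t)\le C':=2K_0e^{\beta D}$. Thus $\mu_{C'}(t,v)\le2|X|$.

To estimate $|X|$, put $X_y=X\cap(y-H,y-4v)$ for $y\in\R$. Let $x_1,x_2\in X_y$ and $x_2\ge x_1+5v$. Both parts of \eqref{monotone}, with $J=(x_1+4v,x_2)$, give
\[
 u(x_2)\le u(x_1+3v)+2D_0<u(x_1)-1 .
\]
Since $0\le u\le\ell-1$, a $5v$-separated subset of $X_y$ has at most $\ell$ points. Hence $|X_y|\le10v\ell$.

Now suppose that $X_y$ contains a point $x$, and let $B=I_H(y)$. Then $I_v(x)\subset V_{B^-}$ and $I_v(x+3v)\subset U_B$. Using $e^{pz}\ge z$ and then \eqref{monotone}, we get
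\[
 F_B(t)\ge(a_{B^-}-a_B)\log(1/t)\ge u(x)-u(x+3v)-2D_0>C .
\]
So $X_y$ is empty outside a set of $y$ of measure $\mu_C(t,H)$. By Fubini's theorem,
\[
 (H-4v)|X|=\int_\R|X_y|\,dy\le10v\ell\,\mu_C(t,H).
\]
Since $H-4v\ge H/2$, this gives $\mu_{C'}(t,v)\le40\,\ell\,v^{1/(2\ell)}\mu_C(t,H)$. Finally, $\int_0^1v^{1/(2\ell)}\,dv/v=2\ell$.
\end{proof}

The gain in the power of $t$ comes from the following inequality. Its proof follows that of the weak reverse H\"older inequality of Mart\'in-Reyes \cite{MR}. In the two-sided theory, reverse H\"older inequalities for $\lambda^{p(\cdot)}$ with an error term go back to Diening \cite{Diening}.

\begin{lemma}\label{reverse}
Let $C>1$, and let $\sigma_\tau(y)$ be the $dv/v$-measure of the set $\{v>0:F_{I_v(y)}(\tau)>C\}$. There is $0<\varepsilon<1$, depending only on $C$ and $\beta$, such that for every $I$ and $0<\lambda<1$ the function $w=\lambda^{p(\cdot)}$ satisfies
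\[
 \av{w^{1+\varepsilon}}_{I^-}\lesssim\av w_{U_I}^{1+\varepsilon}
 +\Big\langle\int_0^\lambda\tau^\varepsilon\sigma_\tau\,d\tau\Big\rangle_{U_I}.
\]
\end{lemma}
\begin{proof}
Write $U_I=(\alpha,\alpha+2v)$, so that $I^-=(\alpha,\alpha+v)$. Put
\[
 \tau_0=2\av w_{U_I},\qquad \psi_\tau(y)=\int_\alpha^yw-\tau(y-\alpha).
\]
Let $b$ be a minimum point of $\psi_{\tau_0}$ on $[\alpha,\alpha+2v]$. We have $\psi_{\tau_0}(\alpha+2v)=-\tau_0v$, while $\psi_{\tau_0}>-\tau_0v$ on $[\alpha,\alpha+v]$. Hence $P=(\alpha,b)$ satisfies $I^-\subset P\subset U_I$.

Fix $\tau>\tau_0$. The minimum of $\psi_\tau$ on $[\alpha,b]$ is also attained at $b$. Consider the open set of those $y\in P$ for which $\psi_\tau(y)>\min_{[\alpha,y]}\psi_\tau$. It contains almost every point of $P\cap\{w>\tau\}$. On each of its components $J=(x,x+r)$ the running minimum is constant, and it equals $\psi_\tau$ at both endpoints. Therefore
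\[
 \av w_J=\tau,\qquad \av w_E\ge\tau\quad\text{for }E=(x,x+r/10).
\]

Suppose first that some point of $W(J)$ corresponds to an interval $B$ with $F_B(\tau)\le C$. Let $\gamma=\tau^{a_B}$. By \eqref{box},
\[
 \av{\gamma^p}_E\le3C\tau\le3C\av{\lambda^p}_E ,
\]
and so $\gamma\le3C\lambda$. This gives $w\ge(3C)^{-\beta}\tau e^{pz}$, where $z=(a_B-a)\log\tau$. Since $\av w_B\le5\tau$, we get $\av{e^{pz}}_B\le5(3C)^\beta$. By Lemma~\ref{zero}, there is $0<c<1$, depending only on $C$ and $\beta$, such that $w>c\tau$ on half of $B$. Thus $|J|\le10|J\cap\{w>c\tau\}|$.

If there is no such point in $W(J)$, then $c_0|J|\le\int_J\sigma_\tau$ by \eqref{boxmeasure}. Adding over all components, we obtain
\[
 \int_{P\cap\{w>\tau\}}w\le\tau\sum_J|J|
 \le10\tau\,|P\cap\{w>c\tau\}|+\frac\tau{c_0}\int_P\sigma_\tau\qquad(\tau>\tau_0).
\]
The left side vanishes for $\tau\ge\lambda$, because $w\le\lambda$. For $\tau\le\tau_0$ it is at most $\int_Pw$. Integrating against $\varepsilon\tau^{\varepsilon-1}d\tau$, we find that
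\[
 \int_Pw^{1+\varepsilon}\le\tau_0^\varepsilon\int_Pw+\frac{10\varepsilon}{c^2}\int_Pw^{1+\varepsilon}
 +\frac1{c_0}\int_P\int_0^\lambda\tau^\varepsilon\sigma_\tau(y)\,d\tau\,dy .
\]
With $\varepsilon=c^2/20$, the middle term is absorbed by the left side.
\end{proof}

By Lemma~\ref{packing}, the next proposition completes the proof that (iv) implies \eqref{test}.

\begin{proposition}\label{improve}
Suppose that $\Ap$ holds and that, for some $K,m\ge1$,
\begin{equation}\label{rough}
 |\{x:\Phi_{I_v(x)}(t)>K\}|\lesssim\ell(t)^m/t\qquad(0<t<1,\ v>0).
\end{equation}
Then \eqref{test} holds for some $C>1$.
\end{proposition}
\begin{proof}
Since $F_I\le\Phi_I$, Lemma~\ref{scales} gives a constant $C_1$ such that the function $\sigma_\tau$ formed with $C_1$ satisfies
\[
 \int_\R\sigma_\tau=\int_0^\infty\mu_{C_1}(\tau,v)\,\frac{dv}v\lesssim\frac{\ell(\tau)^{m+2}}\tau
 \qquad(0<\tau<1).
\]
Let $\varepsilon$ be given by Lemma~\ref{reverse} for $C_1$. Fix $0<t<1$ and $v>0$, and put
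\[
 \theta=t^{1/(1+\varepsilon)},\qquad
 \eta(y)=\int_0^{\theta^{1/\beta}}\tau^\varepsilon\sigma_\tau(y)\,d\tau .
\]
Then $\int_\R\eta\lesssim\theta^{\varepsilon/(2\beta)}$.

Let $I=I_v(x)$ satisfy $\Phi_I(\theta)\le K$ and $\av\eta_{U_I}\le t$. Apply Lemma~\ref{reverse} with $\lambda=\theta^{a_I}\le\theta^{1/\beta}$. Here $\av w_{U_I}\le K\theta$ and $w^{1+\varepsilon}=t^{\,pa_I}$. We obtain $\av{t^{\,pa_I}}_{I^-}\lesssim t$, which says that the first term of $F_I(t)$ is bounded by a constant. By \eqref{rough} and Chebyshev's inequality, the excluded points $x$ form a set of measure
\[
 \lesssim\frac{\ell(\theta)^m}\theta+\frac{\theta^{\varepsilon/(2\beta)}}t\lesssim t^{-\kappa},
\]
with some $\kappa<1$ independent of $t$ and $v$.

The hypotheses also hold for $\tilde p$, so the second term of $F_I(t)$ obeys an estimate of the same kind. Hence $\sup_v\mu_{C_2}(t,v)\lesssim t^{-\kappa}$ for some $C_2>1$ and $\kappa<1$. A second application of Lemma~\ref{scales} gives $C\ge K_0$ with
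\[
 \int_0^1\int_0^\infty\mu_C(t,v)\,\frac{dv}v\,dt\lesssim\int_0^1\ell(t)^2t^{-\kappa}\,dt<\infty .
\]
By Lemma~\ref{endpoint}, the levels $1\le t<1/v$ do not contribute to \eqref{test}. Fubini's theorem finishes the proof.
\end{proof}

\subsection{Sufficiency}
We compare $M^+f$ with the composition $\mathcal N_p(\mathcal N_{p'}f)$. For weighted $L^p$ spaces, arguments with two weighted maximal operators are found in \cite{ChF,Elementary} and, in the one-sided case, in \cite{MT}. Here the comparison can fail, and \eqref{test} bounds the modular lost in this way.

Let $d\nu=dy\,\frac{dv}v\,dt$ and
\[
 \mathcal B_C=\{(y,v,t):0<t<1/v,\ F_{I_v(y)}(t)>C\}.
\]
The integral in \eqref{test} is $\nu(\mathcal B_C)$, and these sets decrease to the empty set as $C\to\infty$. So we may fix $C>1$ with $\nu(\mathcal B_C)<c_0/2$.

Let $f\ge0$ and $\rho_p(f)\le\delta$, where $0<\delta<1$ will be chosen independently of $f$. Put $g=\mathcal N_{p'}f$ and $G=\mathcal N_pg$. By Lemma~\ref{universal},
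\begin{equation}\label{gG}
 \rho_{p'}(g)+\rho_p(G)\lesssim\delta .
\end{equation}

\emph{Step 1. An alternative at each point.}
Let $\lambda=2^k$, $k\in\Z$, and suppose that $M^+f(x)>\lambda$. Choose $b>x$ with $\av f_{(x,b)}>\lambda$, and define $s>0$ by $\av{s^{p'-1}}_{(x,b)}=\lambda$. Then $g\ge s$ on $(x,b)$, and therefore
\begin{equation}\label{mass}
 \lambda s\,(b-x)=\int_x^bs^{p'}\le\rho_{p'}(g).
\end{equation}
The intervals $(x+9r/10,x+r)$ with $r=(9/10)^j(b-x)$, $j\ge0$, partition $(x,b)$ up to a countable set. Fix one of them, $E'$, such that
\begin{equation}\label{right}
 \av{s^{p'-1}}_{E'}\ge\lambda ,
\end{equation}
and let $J=(x,x+r)$ with the corresponding $r$.

Choose integers $i,d$ with $r/40<2^d\le r/20$ and $2^di<x\le2^d(i+1)$. Put $E=(2^di,2^d(i+2))$. Then
\[
 x\in E\subset(x-r/20,\,x+r/10),\qquad r/20<|E|\le r/10 .
\]
At least half of $E$ lies in $(x,b)$, so $\av g_E\ge s/2$. Finally, set
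\[
 \tau=\min\{\av{\lambda^p}_E,\,1/r\},\qquad T=W(J)\times(\tau/2,\tau).
\]
We have $\nu(T)=c_0r\tau/2$, and $t<1/v$ at every point of $T$.

We claim that there is $L\ge1$, depending only on $C$ and $\beta$, such that
\begin{equation}\label{claim}
 T\not\subset\mathcal B_C\quad\Longrightarrow\quad\tau\le L\lambda s .
\end{equation}
Indeed, take $(y,v,t)\in T$ with $F_I(t)\le C$ for $I=I_v(y)$, and put $\gamma=t^{a_I}$. By \eqref{box}, $E\subset I^-$ and $E'\subset I^+$. Both have length at least $|I|/5$, so
\[
 \av{\gamma^p}_E\le5Ct,\qquad\av{(t/\gamma)^{p'}}_{E'}\le5Ct .
\]
Since $t\le\av{\lambda^p}_E$, the first inequality gives $\gamma\le5C\lambda$. The second one and \eqref{right} then give
\[
 \av{(t/\gamma)^{p'-1}}_{E'}\le5C\gamma\le25C^2\av{s^{p'-1}}_{E'} .
\]
As $p'-1\ge1/\beta$, it follows that $t/\gamma\le(25C^2)^\beta s$. Multiplying the bounds for $\gamma$ and $t/\gamma$, and using $\tau<2t$, we obtain \eqref{claim}.

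Now choose $\delta$ so small that \eqref{gG} guarantees $L\rho_{p'}(g)<1$. If $\tau=1/r$, then $\nu(T)>\nu(\mathcal B_C)$, and \eqref{claim} and \eqref{mass} give the contradiction $1\le L\lambda sr<1$. Hence
\[
 \tau=\av{\lambda^p}_E .
\]
If $T\not\subset\mathcal B_C$, then \eqref{claim} yields $\av{\lambda^{p-1}}_E\le2L\av g_E$. Since $p-1\ge1/\beta$, we have proved that
\begin{equation}\label{alternative}
 \text{either}\quad 2^k\le(2L)^\beta G(x)\qquad\text{or}\qquad T\subset\mathcal B_C .
\end{equation}

\emph{Step 2. Summing the exceptional intervals.}
Call a pair $(E,k)$ exceptional if it arises in Step~1, from some point $x$, together with a set $T\subset\mathcal B_C$. There are countably many such pairs. For each of them fix one such set $T_{E,k}$. Then
\[
 \int_E2^{kp}=\tau|E|\le\nu(T_{E,k})/c_0 .
\]
The sets $T_{E,k}$ have bounded overlap. Indeed, if $(y,v,t)\in T_{E,k}$, then $v/5<|E|<v/2$ and $E\subset(y-3v,y)$. The number of intervals $(2^di,2^d(i+2))$ with these properties is bounded by an absolute constant. For each of them, $t<\av{2^{kp}}_E<2t$ holds for at most one $k$. Consequently,
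\[
 \sum_{(E,k)\text{ exceptional}}\int_E2^{kp}\lesssim\nu(\mathcal B_C)\lesssim1 .
\]
Combining this with \eqref{alternative} and \eqref{gG}, we get
\[
 \rho_p(M^+f)\le2^\beta\sum_{k\in\Z}\int_{\{M^+f>2^k\}}2^{kp}
 \lesssim1+\int_\R\ \sum_{2^k\le(2L)^\beta G(x)}2^{kp(x)}\,dx
 \lesssim1+\rho_p(G)\lesssim1 .
\]
This holds whenever $\norm fp\le\delta$. By \eqref{modular} and homogeneity, $M^+$ is bounded on $L^{p(\cdot)}$. Both theorems are proved.

\section{Two applications}
\subsection{Extrapolation and the heat equation}
For a weight $w$ on $\R$, put
\[
 [w]_{A_2^+}=\sup_{x\in\R,\ h>0}\av w_{(x-h,x)}\av{w^{-1}}_{(x,x+h)} .
\]
Sawyer's theorem \cite{Sawyer} states that $M^+$ is bounded on $L^2(w)$ if $[w]_{A_2^+}\le B$, with a bound depending only on $B$. Rubio de Francia's extrapolation argument requires a maximal inequality both on the space and on its associate. By Theorem~\ref{equiv}, the first of these is enough.

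\begin{proposition}\label{extrapolation}
Suppose that $M^+$ is bounded on $L^{p(\cdot)}$. There is $B$ with the following property. If $f\in L^{p(\cdot)}$ and a measurable function $G$ satisfy $\|G\|_{L^2(w)}\le N\|f\|_{L^2(w)}$ for all $w$ with $[w]_{A_2^+}\le B$, then $\norm Gp\le64N\norm fp$.
\end{proposition}
\begin{proof}
Let $b$ be twice the larger of the norms of $M^+$ on $L^{p(\cdot)}$ and $M^-$ on $L^{p'(\cdot)}$. It is finite by Theorem~\ref{equiv}. Let $\norm fp\le1$ and $\norm g{p'}\le1$. Choose strictly positive majorants $f_1\ge|f|$ and $g_1\ge|g|$ with norms at most $2$, and put
\[
 u_1=\sum_{k\ge0}b^{-k}(M^+)^kf_1,\qquad u_2=\sum_{k\ge0}b^{-k}(M^-)^kg_1 .
\]
These functions have norms at most $4$ in $L^{p(\cdot)}$ and $L^{p'(\cdot)}$, respectively. Since $M^+u_1\le bu_1$ and $M^-u_2\le bu_2$, we have
\[
 2bu_1\ge\av{u_1}_{(x,x+h)}\ \text{ on }(x-h,x),\qquad
 2bu_2\ge\av{u_2}_{(x-h,x)}\ \text{ on }(x,x+h).
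\]
Hence $w=u_2/u_1$ satisfies $[w]_{A_2^+}\le B:=4b^2$. By the Cauchy--Schwarz inequality,
\[
 \int|Gg|\le\|G\|_{L^2(w)}\Big(\int u_1u_2\Big)^{1/2}\le N\int u_1u_2\le32N .
\]
Now use \eqref{conjugate}.
\end{proof}

One-sided weights enter maximal regularity theory in the work of Chill and Kr\'ol \cite{CK}. For variable exponents we obtain a necessary and sufficient condition. In the next theorem $t$ denotes time. For $f\in L^\infty(\R;L^2(\R^n))$ with compact support in time, let
\[
 u(t)=\int_{-\infty}^te^{(t-s)\Delta}f(s)\,ds
\]
be the solution of $\partial_tu-\Delta u=f$ that vanishes in the distant past.

\begin{theorem}\label{heat}
Let $1<p_-\le p_+<\infty$. The estimate
\[
 \|\Delta u\|_{L^{p(\cdot)}(\R;L^2(\R^n))}\lesssim\|f\|_{L^{p(\cdot)}(\R;L^2(\R^n))}
\]
holds for all such $f$ if and only if $M^-$ is bounded on $L^{p(\cdot)}$, that is, if and only if $p'(\cdot)$ satisfies the test of Theorem~\ref{main}.
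\end{theorem}
\begin{proof}
The last two conditions are equivalent by Theorems~\ref{main} and~\ref{equiv}. Taking the Fourier transform in space, we have
\[
 \widehat{\Delta u}(t,\xi)=-\int_0^\infty|\xi|^2e^{-s|\xi|^2}\hat f(t-s,\xi)\,ds .
\]
For $\xi\ne0$ the kernel is decreasing in $s$ and has integral one. So $|\widehat{\Delta u}(t,\xi)|\le M^-(\hat f(\cdot,\xi))(t)$. By Sawyer's theorem and Plancherel's theorem,
\[
 \int_\R\|\Delta u(-t)\|_2^2\,w(t)\,dt\le N^2\int_\R\|f(-t)\|_2^2\,w(t)\,dt
\]
whenever $[w]_{A_2^+}\le B$, with $N$ depending only on $B$. If $M^-$ is bounded on $L^{p(\cdot)}$, then Proposition~\ref{extrapolation} applies to the exponent $p(-t)$ and gives the estimate.

Conversely, assume the estimate. Fix $h>0$ and take $f(t)=g(t)\varphi$. Here $g\ge0$ is bounded and compactly supported, $\|\varphi\|_2=1$, and $\hat\varphi$ is supported where $1\le h|\xi|^2\le2$. For these $\xi$ the kernel is at least $e^{-2}/h$ on $(0,h)$. Hence $\|\Delta u(t)\|_2\ge e^{-2}\av g_{(t-h,t)}$. By monotone convergence, the backward Steklov averages are uniformly bounded on $L^{p(\cdot)}$. Theorem~\ref{equiv}, applied to the exponent $p(-t)$, shows that $M^-$ is bounded on $L^{p(\cdot)}$.
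\end{proof}

\subsection{Exponents of finite variation}
Let $1\le m<\infty$. An exponent has finite $m$-variation if the sums $\sum_j|p(x_{j+1})-p(x_j)|^m$ are bounded over all finite increasing sequences of real numbers. Such an exponent may have a dense set of jumps. Its limits at $+\infty$ and $-\infty$ may differ, and may be approached arbitrarily slowly. In this class, testing on single intervals is enough.

\begin{theorem}\label{variation}
Suppose that $1<p_-\le p_+<\infty$ and that $p(\cdot)$ has finite $m$-variation for some $m<\infty$. Then $M^+$ is bounded on $L^{p(\cdot)}$ if and only if $\Ap$ holds.
\end{theorem}
\begin{proof}
Necessity is contained in Lemma~\ref{packing}. For sufficiency we verify \eqref{rough} with $K=\max\{K_0,2e^\beta\}$. By Lemma~\ref{endpoint} we may assume that $v<1/t$. If $\Phi_{I_v(x)}(t)>K$, then the oscillation of $a$ on $(x-2v,x+3v)$ exceeds $1/\ell(t)$, and so does that of $p$. For $x$ in a progression $z+5v\Z$ these intervals are disjoint. Hence the progression contains $\lesssim\ell(t)^m$ such points. Integrating over $z\in[0,5v)$, we see that the set in \eqref{rough} has measure $\lesssim v\,\ell(t)^m\le\ell(t)^m/t$. It remains to apply Proposition~\ref{improve} and Theorem~\ref{main}.
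\end{proof}

For example, $M^+$ is bounded for every nonincreasing Lipschitz exponent with $1<p_-\le p_+<\infty$, with no further condition at infinity. Indeed, both integrals
\[
 \int_{x-h}^xh^{-p(y)/p(x)}\,dy,\qquad\int_x^{x+h}h^{-p'(y)/p'(x)}\,dy
\]
are at most one for $h\ge1$, by monotonicity. They are uniformly bounded for $h<1$, by the Lipschitz condition. In view of \eqref{modular}, this gives $\Ap$.

\begin{thebibliography}{99}

\bibitem{BGMOP} A.L. Bernardis, A. Gogatishvili, F.J. Mart\'in-Reyes, P. Ortega Salvador and L. Pick, \emph{The one-sided $A_p$ conditions and local maximal operator}, Proc. Edinb. Math. Soc. \textbf{55} (2012), 79--104.

\bibitem{CK} R. Chill and S. Kr\'ol, \emph{Weighted inequalities for singular integral operators on the half-line}, Studia Math. \textbf{243} (2018), 171--206.

\bibitem{ChF} M. Christ and R. Fefferman, \emph{A note on weighted norm inequalities for the Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. \textbf{87} (1983), 447--448.

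\bibitem{Diening} L. Diening, \emph{Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces}, Bull. Sci. Math. \textbf{129} (2005), 657--700.

\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{EKM} D.E. Edmunds, V. Kokilashvili and A. Meskhi, \emph{One-sided operators in $L^{p(x)}$ spaces}, Math. Nachr. \textbf{281} (2008), 1525--1548.

\bibitem{GOR} F. Gon\c{c}alves, T. Oikari and T. Roberts, \emph{An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces}, arXiv:2611.33058.

\bibitem{Elementary} A.K. Lerner, \emph{An elementary approach to several results on the Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2829--2833.

\bibitem{Ainf} A.K. Lerner, \emph{The maximal operator on variable Lebesgue spaces: an $\mathcal A_\infty$-characterization}, arXiv:2603.09388.

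\bibitem{Dual} A.K. Lerner, \emph{Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140.

\bibitem{Test} A.K. Lerner, \emph{An integral test for the maximal operator on variable Lebesgue spaces}, arXiv:2611.39868.

\bibitem{LO} A.K. Lerner and S. Ombrosi, \emph{A boundedness criterion for general maximal operators}, Publ. Mat. \textbf{54} (2010), 53--71.

\bibitem{MR} F.J. Mart\'in-Reyes, \emph{New proofs of weighted inequalities for the one-sided Hardy--Littlewood maximal functions}, Proc. Amer. Math. Soc. \textbf{117} (1993), 691--698.

\bibitem{MT} F.J. Mart\'in-Reyes and A. de la Torre, \emph{Sharp weighted bounds for one-sided maximal operators}, Collect. Math. \textbf{66} (2015), 161--174.

\bibitem{Nekvinda} A. Nekvinda, \emph{A note on one-sided maximal operator in $L^{p(\cdot)}(\R)$}, Math. Inequal. Appl. \textbf{13} (2010), 887--897.

\bibitem{Sawyer} E. Sawyer, \emph{Weighted inequalities for the one-sided Hardy--Littlewood maximal functions}, Trans. Amer. Math. Soc. \textbf{297} (1986), 53--61.

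\bibitem{Vallejos} L.A. Vallejos, \emph{One-sided Hardy--Littlewood maximal operators on variable Lebesgue spaces beyond log-H\"older continuity}, arXiv:2611.03835.

\end{thebibliography}
\end{document}
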